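# 2-blocks with wreathed defect groups up to basic Morita equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koshitani, Lassueur and Sambale proved that the principal 2-blocks with defect group $C_{2^n}\wr C_2$, $n\ge2$, form six Morita equivalence classes. We remove the assumption that the block is principal. Every block with this defect group is Morita equivalent, by a bimodule with endopermutation source, to one of those six blocks or to an explicitly listed isolated block of $G_2(q)$, $E_6^{\pm}(q)$ or $E_8(q)$. The classification is complete for blocks with at most two simple modules and for blocks of maximal defect, and we prove Puig's Finiteness Conjecture for the latter. Up to stable equivalence of Morita type, the six principal blocks account for all blocks.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic 2, and let $\mathcal O$ be a complete discrete valuation ring of characteristic 0 with residue field $k$. A Morita equivalence between blocks of finite groups is *basic* if its bimodule has an endopermutation source, and *splendid* if that source is trivial. Basic equivalences preserve defect groups and fusion systems. Moreover, the source algebra of one block is determined by that of the other together with the source of the bimodule [Pui99, §7]. Puig's Finiteness Conjecture predicts finitely many splendid classes for each defect group.

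Fix $n\ge2$ and $P:=C_{2^n}\wr C_2$. Külshammer [Kül80] computed the numerical invariants of blocks with defect group $P$. Koshitani, Lassueur and Sambale [KLS23, Theorems 1.2 and 1.3] showed that the *principal* ones form six splendid classes, no two of which are Morita equivalent. They are represented by the following groups:

- **(W1)** $P$;
- **(W2)** $(C_{2^n}\times C_{2^n})\rtimes\mathfrak S_3$;
- **(W3)** $\{g\in\mathrm{GL}_2(q)\mid\det(g)^{2^n}=1\}$, where $(q-1)_2=2^n$;
- **(W4)** $\{g\in\mathrm{GU}_2(q)\mid\det(g)^{2^n}=1\}$, where $(q+1)_2=2^n$;
- **(W5)** $\mathrm{PSL}_3(q)$, where $(q-1)_2=2^n$;
- **(W6)** $\mathrm{PSU}_3(q)$, where $(q+1)_2=2^n$.

Recent classifications that include non-principal blocks cover quaternion defect groups [EEKLS26], dihedral blocks of maximal defect [KLTY26], and controlled blocks with 2-generated defect groups [Gau26]. For $P$, the controlled blocks are just the nilpotent ones. A proof of Donovan's conjecture has been announced in [OAI26]. That theorem asserts that there are finitely many Morita classes, but identifies neither the classes nor the source algebras. We do not use it.

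To state our results, let $\varepsilon=\pm1$, and let $q$ be a prime power with $q\equiv\varepsilon\pmod3$ and $(q-\varepsilon)_2=2^n$. Consider the following groups $X$, with an isolated element $s$ of order 3 in the dual group.

| $X$ | $G_2(q)$ | $E_6^\varepsilon(q)_{sc}$ | $E_8(q)$ |
|---|---|---|---|
| type of the centraliser of $s$ | $A_2^\varepsilon(q)$ | $A_2^\varepsilon(q^3).3$ | $E_6^\varepsilon(q)A_2^\varepsilon(q)$ |

We call the blocks in $\mathcal E_2(X,s)$ *exceptional*. For $E_8(q)$ we include only the two blocks attached to the cuspidal unipotent characters $E_6^\varepsilon[\theta^{\pm1}]$.

**Theorem 1.1.** *Let $G$ be a finite group and let $B$ be any block of $\mathcal OG$ with defect group $P$. Then $B$ is basic Morita equivalent to*

(a) *the principal block of a group in precisely one of the families* (W1)–(W6), *or*

(b) *an exceptional block, with three simple modules, of a group $X$ such that $X/Z(X)$ is involved in $G$.*

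**Corollary 1.2.** *Morita equivalence and basic Morita equivalence coincide on each of the following collections of blocks with defect group $P$.*

(a) *The blocks with at most two simple modules. They form exactly four classes, represented by* (W1)–(W4).

(b) *The blocks of groups with Sylow 2-subgroup $P$. They form exactly six classes, represented by* (W1)–(W6).

We do not decide whether the exceptional blocks are Morita equivalent to those of (W5) and (W6). Broué's conjectural Jordan decomposition of blocks predicts that they are; see [Ete25] for work on such decompositions. We prove the following weaker statement.

**Theorem 1.3.** *Every block with defect group $P$ is stably equivalent of Morita type, by a bimodule with endopermutation source, to the principal block of a group in* (W1)–(W6).

In Theorem 1.1, "basic" cannot be replaced by "splendid". Indeed, let $P$ act on $3^{1+2}_+$ through $C_4\le\mathrm{SL}_2(3)$. The blocks of $3^{1+2}_+\rtimes P$ on which $Z(3^{1+2}_+)$ acts faithfully are nilpotent, and their simple modules have 3-dimensional sources. Nevertheless, [KLS23, Corollary 1.4] extends as follows.

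**Theorem 1.4.** *The blocks of maximal defect of the finite groups with Sylow 2-subgroup $P$ form finitely many splendid Morita equivalence classes.*

The proofs use the classification of finite simple groups and the results of [KLS23]. One ingredient may be useful elsewhere. Proposition 6.1 shows that the Bonnafé–Rouquier bimodules we need, extended by automorphisms, have endopermutation sources. The sources of such bimodules are singled out as an obstacle in [EEKLS26, §1].

Sections 2 and 3 contain notation and facts about $P$. Section 4 provides reduction lemmas and a gluing theorem. Section 5 treats groups in which $Z(P)$ is central, and Section 6 treats groups of Lie type in odd characteristic. The main results are proved in Section 7.

## 2. Notation

Morita equivalences and stable equivalences of Morita type with endopermutation source lift from $k$ to $\mathcal O$ [KL18,  §1], and trivial sources lift to trivial sources. We therefore work over $k$.

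Modules are finitely generated right modules, and a $(kG,kH)$-bimodule is regarded as a $k[G\times H]$-module. We write $B\sim B'$ for basic Morita equivalence, $B_0(kG)$ for the principal block, and $\ell(B)$ for the number of simple $B$-modules. Blocks are sometimes denoted by their idempotents.

The Dade group of a 2-group $R$ is $\mathcal D(R)$, written additively. It is finitely generated, it is finite for cyclic $R$, and $\mathcal D(C_2)=0$. For an endopermutation $kP$-module $V$ and $R\le P$, we write $V[R]\in\mathcal D(N_P(R)/R)$ for the class of Dade's slashed module. Inflation is suppressed from the notation. See [Thé07].

Let $\mu(G)$ be the product of the orders of the non-abelian composition factors of $G$. We write $G'\preceq G$ if $\mu(G')\le\mu(G)$ and every non-abelian simple group involved in $G'$ is involved in $G$. Subgroups and quotients of $G$ have this property.

## 3. The wreathed 2-group and its fusion systems

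Write $P=U\rtimes\langle t\rangle$, where $U=\langle x_1\rangle\times\langle x_2\rangle$ and $t$ exchanges $x_1$ and $x_2$. Put
$$Z:=Z(P)=\langle x_1x_2\rangle,\qquad Q:=\langle x_1x_2^{-1},\,x_1^{2^{n-1}}t\rangle\cong Q_{2^{n+1}}.$$
Let $z$ be the involution of $Z$, and put $Y:=Q_8Z$ for a subgroup $Q_8\le Q$. Then $P/Z$ is dihedral of order $2^{n+1}$, the quotient $P/Q$ is cyclic, and $|P:QZ|=2$.

The group $\mathrm{Aut}(P)$ is a 2-group. Up to isomorphism there are four saturated fusion systems on $P$ [CG12, Theorem 5.3]. The last column below, valid for arbitrary blocks, is from [Kül80].

| type | realised by | essential classes | hyperfocal subgroup | $\ell(B)$ |
|---|---|---|---|---|
| nilpotent | (W1) | none | $1$ | 1 |
| D | (W2) | $U$ | $U$ | 2 |
| Q | (W3), (W4) | $Y$ | $Q$ | 2 |
| QD | (W5), (W6) | $U,Y$ | $P$ | 3 |

Essential subgroups have outer automiser $\mathfrak S_3$. The automisers of all other centric subgroups are 2-groups. In type QD all involutions are conjugate, and the centraliser system of $z$ has type Q.

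Call a subgroup of $P$ *large* if it contains $U$ or $Q$. The large subgroups are $P$, $U$, and $QZ_1$ for $\langle z\rangle\le Z_1\le Z$. They are normal with cyclic quotient.

**Lemma 3.1.**

(a) *Every $R\le P$ is generated by three elements. If $1\ne\alpha\in\mathrm{Aut}(R)$ has odd order, then $C_R(\alpha)\le Z$, and $C_R(\alpha)=1$ if $R$ is abelian.*

(b) *Let $P_0$ be large. Then $\mathrm{Aut}(P_0)$ is a 2-group unless $P_0\cong U$, $Q_8$ or $Q_8\circ C_4$. In these cases $|\mathrm{Aut}(P_0)|_{2'}=3$, and a non-nilpotent block with defect group $P_0$ has inertial quotient $C_3$.*

(c) *The only large subgroup with a cyclic subgroup of index 2 is $Q$. If $A\cong C_{2^m}\times C_{2^m}$, $m\ge2$, is self-centralising in a large subgroup, then $A=U$.*

*Proof.* (a) The subgroup $R\cap U$ has index at most 2 in $R$. If $R$ is abelian, it has rank at most 2, so $\alpha$ acts irreducibly on $\Omega_1(R)$. Otherwise $Z(R)=R\cap Z$ is cyclic and $R/Z(R)$ is dihedral. Then $R/Z(R)$ must be a four-group on which $\alpha$ has no non-trivial fixed point.

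(b) The statements on automorphisms follow in the same way. The three listed groups have no essential subgroups in any saturated fusion system.

(c) The first claim follows from the list of large subgroups. An abelian subgroup not contained in $U$ meets $Z$ in a cyclic subgroup of index 2. Hence $A\le U$, so $A=U\cap P_0$ for the large subgroup $P_0$. This group has exponent $2^n$. ∎

**Lemma 3.2.** *Let $L\trianglelefteq G=LP$, and let $b$ be a non-nilpotent $G$-stable block of $kL$ such that $kGb$ has defect group $P$. Then $P\cap L$ is large and $C_P(L)\le Z$. If $C_P(L)\ne1$, then $kGb$ has type* Q *and $Q\le L$.*

*Proof.* The fusion system of $kGb$ contains that of $b$, so it is not nilpotent. Its hyperfocal subgroup lies in $O^2(G)\le L$. In type Q we get $C_P(L)\le C_P(Q)=Z$. In types D and QD, the group $C_P(L)$ lies in $C_P(U)=U$ and is fixed by an automorphism of $U$ of order 3, so it is trivial. ∎

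We also use the known invariants of blocks with these defect groups; see [Kül80], [Erd90] and [Sam14, Chapters 8 and 9].

**Lemma 3.3.** *Let $b$ be a block whose defect group is isomorphic to a large subgroup $P_0$. Then $\ell(b)\le3$. If $P_0\ne Q$, every irreducible character of $b$ has defect at least 3. If $P_0=Q$, all Cartan invariants of $b$ are even.*

## 4. Preliminaries

Suppose that a block $B$ of $kG$ covers a block $b$ of $N\trianglelefteq G$. We use two standard reductions [Lin18, §§6.8 and 8.12].

- **(FR)** (Fong–Reynolds.) $B$ is splendidly Morita equivalent to a block of the stabiliser of $b$.
- **(KP)** (Külshammer–Puig.) Suppose that $b$ is $G$-stable and nilpotent, with defect group $R$. Then there is an extension $\mathcal L$ of $R$ by $G/N$ such that $B$ is basic Morita equivalent to a block of a central extension of $\mathcal L$ by a group of odd order. The equivalence is compatible with restriction to $N$ and to $R$.

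The next lemma adapts Dade's theory of block extensions [Dad73].

**Lemma 4.1.** *Let $L\le N$ be normal subgroups of $G=NP$, with $|N:L|$ odd. Let $c$ and $b$ be $G$-stable blocks of $N$ and $L$, with $c$ covering $b$, such that $kGc$ has defect group $P$. Assume that*

(i) *$P\le L$, or*

(ii) *$N/LZ(N)$ is cyclic and neither $b$ nor $c$ is nilpotent.*

*Then $kGc\sim k[LP]b$. In case* (i) *the equivalence is splendid.*

*Proof.* The block $k[LP]b$ has defect group $P$. By Lemma 3.2, $P_0:=P\cap L$ is large. Choose a maximal $b$-Brauer pair $(P_0,e)$, and let $C$ be the stabiliser of $e$ in $C_N(P_0)$. The Frattini argument and Lemma 3.1(b) give $N=LC$ and $N_N(P_0,e)=N_L(P_0,e)C$.

We first show that each $g\in C$ acts on $kLb$ as an inner automorphism. Let $J$ be the radical of $kC_L(P_0)e$, and let $S$ be the matrix algebra $kC_L(P_0)e/J$. Then
$$kCe/J\,kCe=S\otimes\Gamma,$$
where $\Gamma=\bigoplus k\gamma_g$ is a twisted group algebra of $N/L$. An element $x\in N_L(P_0,e)$ multiplies $\gamma_g$ by $\omega_x(g)$, for a linear character $\omega_x$ of $N/L$. The map $x\mapsto\omega_x$ is a homomorphism that factors through the inertial quotient of $b$.

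The bimodule $kLbg$ has vertex $\Delta P_0$ and trivial source. It is therefore determined by the head $S\gamma_g$ of its Brauer construction at $(\Delta P_0,e\otimes e)$. So $kLbg\cong kLb$ as soon as all $\omega_x$ are trivial.

This is clear if the inertial quotient is trivial. Otherwise (ii) holds and $\Gamma$ is commutative. Its primitive idempotents correspond to the blocks of $C_N(P_0)$ covering $e$, and $\mathrm{Hom}(N/L,k^\times)$ permutes them regularly. Since $c$ also has inertial quotient $C_3$, one of them is fixed by $N_L(P_0,e)$. Hence again all $\omega_x$ are trivial.

Consequently, the homogeneous units of $kNb$ that centralise $kLb$ form a central extension of $N/L$ by $k^\times\times(1+J(Z(kLb)))$. The second factor has 2-power exponent. So there is a unique subgroup that is an extension of $N/L$ by $k^\times$. It spans a $P$-stable twisted group algebra $\Gamma'$, and $kNb=kLb\otimes\Gamma'$.

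The algebra $\Gamma'$ has a $P$-stable basis. Thus $kNc=kLb\otimes\mathrm{End}_k(W)$ for an endopermutation $k[P/P_0]$-module $W$ of odd dimension. If $u_W$ denotes the action of $u\in P$ on $W$, then $uu_W^{-1}$ centralises $\mathrm{End}_k(W)$. Hence
$$kGc\cong k[LP]b\otimes\mathrm{End}_k(W),$$
with $P$ embedded diagonally. The resulting Morita bimodule restricts to a summand of $\mathrm{Ind}_{\Delta P}^{LP\times LP}W$, up to duality. As $|G:LP|$ is odd, it has an endopermutation source. In case (i), $P$ acts trivially on $W$. ∎

For $G=L$, the next lemma follows from Puig's theorem on blocks covered by nilpotent blocks [Pui11].

**Lemma 4.2.** *Let $\widetilde G=\widetilde LG$, where $\widetilde L$ and $L=\widetilde L\cap G$ are normal in $\widetilde G$. Suppose that $A:=\widetilde L/L$ is abelian of odd order and that $G/L$ is a 2-group. If a $G$-stable block $b$ of $L$ is covered by a nilpotent block of $\widetilde L$, then $kGb$ is basic Morita equivalent to a block of a solvable group.*

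*Proof.* Let $\Omega\le k^\times$ have order $|A|$. Let $V=\Omega\times\mathrm{Hom}(A,\Omega)$ be the group of affine functions $A\to\Omega$. The group $\widetilde G$ acts affinely on $\widetilde G/G\cong A$, hence on $V$.

Evaluation at the identity is a character of $V$ whose stabiliser in $V\rtimes\widetilde G$ is $V\rtimes G$. By (FR), $kGb$ is splendidly equivalent to a block of $V\rtimes\widetilde G$ covering $b$.

The blocks of $\widetilde L$ covering $b$ differ by linear characters, so they are all nilpotent. Our new block therefore covers a nilpotent block of the normal subgroup $\Omega\times\widetilde L$, whose quotient is solvable. Apply (FR) and (KP). ∎

We next recall slash functors [Bil14]. An indecomposable $k\Gamma$-module $X$ has a *source triple* $(R,e,W)$, consisting of a vertex $R$, a Brauer pair $(R,e)$ and a source $W$. Suppose that $W$ is a fusion-stable endopermutation module. Then $X$ has a *slash* at every Brauer pair $(S,f)$, which is a $k[N_\Gamma(S,f)/S]f$-module. Slashing is additive and transitive, and it induces Dade's construction on sources. It has the following properties.

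- **(S1)** The slash at $(S,f)$ is non-zero exactly when $(S,f)$ is conjugate to a subpair of $(R,e)$. It has a non-zero projective summand only when $S$ is a vertex.
- **(S2)** Slashing at $(R,e)$ is a bijection from the indecomposable modules with source triple $(R,e,W)$ to the projective indecomposable $k[N_\Gamma(R,e)/R]e$-modules.

Now let $B$ and $B'$ be blocks of $kG$ and $kH$ with defect group $P$. Suppose that their Brauer pairs $(R,e_R)$ and $(R,f_R)$, for $R\le P$, define the same fusion system $\mathcal F$. Let $V$ be an indecomposable endopermutation $kP$-module with vertex $P$ and $\mathcal F$-stable class.

By (S2) and $\mathrm{Out}_{\mathcal F}(P)=1$, there is a unique indecomposable $(B,B')$-bimodule $M=M(V)$ with source triple $(\Delta P,e_P\otimes f_P,V)$. Let $M_R$ be its slash at $(\Delta R,e_R\otimes f_R)$. Put
$$C_R:=C_G(R)\times C_H(R),\quad T_R:=C_R\,\Delta N_P(R),\quad N_R:=N_{G\times H}(\Delta R,e_R\otimes f_R).$$
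We need two further facts.

- **(S3)** Slashes of a basic Morita bimodule induce Morita equivalences between the corresponding blocks of centralisers [Pui99, §7].
- **(S4)** Each indecomposable summand of $M\otimes_{B'}M^*$ has a source triple $(\Delta R,e_R\otimes e_R,k)$. The Brauer construction of $M\otimes_{B'}M^*$ at $(\Delta R,e_R\otimes e_R)$ is $M_R\otimes_{kC_H(R)}M_R^*$. This is the computation behind Linckelmann's gluing theorem [Lin15].

The next result is a version of the gluing method of Broué, Rouquier and Linckelmann. Its first step follows Ishioka and Kunugi [IK17]. For Scott modules, compare [KT21].

**Theorem 4.3.** *Let $A\in\{1,Z\}$ be central in $G$ and $H$ and act trivially on $V$. Suppose that each $\mathcal F$-class of subgroups properly containing $A$ has a fully normalised member $R$ with the following property:*

$(*)$ *there is a $kT_R$-module $M'_R$, with source triple $(\Delta N_P(R),\,e_{N_P(R)}\otimes f_{N_P(R)},\,V[R])$, whose restriction to $C_R$ induces a Morita equivalence between $kC_G(R)e_R$ and $kC_H(R)f_R$.*

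*Then $M\otimes_{B'}M^*\cong B\oplus X$, where $X$ is projective over $(G\times G)/\Delta A$. The same holds with the two sides exchanged.*

*Proof.* We show by downward induction on $|R|$ that $M_R$ induces a Morita equivalence whenever $A<R$. We may assume that $R$ satisfies $(*)$. Put $R^+:=N_P(R)$.

*Step 1: $M_R$ is an indecomposable $kN_R$-module with vertex $\Delta R^+$.* This is (S2) if $R=P$, so let $R<P$.

By (S1) and transitivity, the vertex pair of any summand of $M_R$ is conjugate into $(\Delta P,e_P\otimes f_P)$. Since $R$ is fully normalised, it is $N_R$-conjugate to $(\Delta S,e_S\otimes f_S)$ with $R\le S\le R^+$. Moreover $S\ne R$, by (S1).

As $M_{R^+}\ne0$, one summand has vertex $\Delta R^+$, and its slash at each such $\Delta S$ is non-zero. A second summand would make some $M_S$ decomposable over $C_S$. This contradicts the induction hypothesis.

*Step 2: the restriction of $M_R$ to $C_R$ is a sum of conjugates of $M'_R$.* An automorphism of $R^+$ of odd order that centralises $R$ is trivial. Indeed, otherwise $R\le Z$ by Lemma 3.1(a), and then $R^+=P$.

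So $T_R$ induces a 2-group of automorphisms on the self-centralising pair at $\Delta R^+$. By (S2), $M'_R$ is the only indecomposable $kT_R$-module with its source triple. Hence $M_R$ is a summand of $\mathrm{Ind}_{T_R}^{N_R}M'_R$. Its restriction to $C_R$ is a sum of conjugates of $M'_R$, say $m$ of them.

*Step 3: $m=1$.* If $\mathrm{Aut}_{\mathcal F}(R)$ is a 2-group, then $N_R=T_R$ and we are done.

Suppose that $S:=RC_P(R)>R$. Every element of $\mathrm{Aut}_{\mathcal F}(R)$ extends to $S$. So each of the $m$ summands has a non-zero slash at $(\Delta S,e_S\otimes f_S)$, and $m=1$ by induction.

In the remaining case, $R$ is centric and $\mathrm{Out}_{\mathcal F}(R)\cong\mathfrak S_3$. The relevant block of $C_R\Delta R/\Delta R$ has a central defect group $I\cong Z(R)$. Apply (KP), using $H^2(\mathfrak S_3,k^\times)=0$. The block of $N_R/\Delta R$ is then equivalent to $k\mathcal L$, where $\mathcal L/I\cong\mathfrak S_3$. The source of this equivalence is inflated from a group of order 2, hence trivial.

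So $M_R$ corresponds to a trivial source $k\mathcal L$-module with vertex $\langle w\rangle$, for an involution $w\notin I$. There is only one such module, because $C_{\mathcal L}(w)$ is a 2-group. By the Baer–Suzuki theorem, $w$ lies in a complement $\Sigma\cong\mathfrak S_3$ to $I$. The module is therefore $\mathrm{Ind}_\Sigma^{\mathcal L}k$, which is free of rank one over $kI$. Thus $m=1$.

Finally we apply (S4). Taking $R=P$ shows that $B$ is a summand of $M\otimes_{B'}M^*$. A complement $X$ has no summand with vertex $\Delta R$ for $R>A$. As $\Delta A$ acts trivially on $X$, the result follows. ∎

## 5. Groups in which $Z(P)$ is central

The next result does not use the classification of finite simple groups. The passage through an endotrivial module is modelled on [CR00].

**Proposition 5.1.** *Let $B$ be a non-nilpotent block of $kG$ with defect group $P$, and suppose that $Z\le Z(G)$. Then $B\sim B_0(kH)$ for a group $H$ in* (W3) *or* (W4). *The bimodule can be chosen with vertex $\Delta P$ for any fusion-preserving identification of $P$ with a Sylow 2-subgroup of $H$.*

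*Proof.* The block $B$ has type Q. Bars will denote quotients by $Z$. The block $\bar B$ has a dihedral defect group of order $2^{n+1}$ and two simple modules.

By [Erd90] and [Eis12, Corollary 6.9], $\bar B$ is Morita equivalent to $B_0(k\bar H)$ for some $H$ in (W3) or (W4). Here $\bar H\cong\mathrm{PGL}_2(q)$. Fix such an abstract equivalence, and identify the fusion systems of $B$ and $B':=B_0(kH)$.

*Step 1: a stable equivalence.* Let $R_1/Z=Z(\bar P)$. By Lemma 3.1(a), the blocks $e_{R_1}$ of $C_G(R_1)P$ and $f_{R_1}$ of $C_H(R_1)P$ are nilpotent. By Puig's theorem they are Morita equivalent through a bimodule with vertex $\Delta P$ and an endopermutation source $V$. We may take $V$ inflated from $P/R_1$, since $R_1$ is normal in both groups.

As $|Y:R_1|=2$, the class of $V$ restricts trivially to $Y$. It is therefore $\mathcal F$-stable. For $R\ge R_1$, slashing this bimodule gives $(*)$.

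Any other $R>Z$ satisfies $|R:Z|=|N_P(R):R|=2$. The same argument then applies to the nilpotent blocks of $C_G(R)N_P(R)$ and $C_H(R)N_P(R)$. The source agrees with $V[R]$, because $\mathcal D(C_2)=0$.

By Theorem 4.3, $\bar M:=M(V)\otimes_{kZ}k$ induces a stable equivalence of Morita type between $\bar B$ and $B_0(k\bar H)$. The module $M(V)$ is free over $kZ$. Hence a projective summand of $\bar M$ would lift to a projective $k[(G\times H)/\Delta Z]$-submodule of $M(V)$, and so to a summand. This is impossible.

By [Lin96, Theorem 2.1], $\bar M$ is indecomposable and sends simple modules to indecomposable modules. Composing with the abstract equivalence gives a stable self-equivalence $\Theta$ of $B_0(k\bar H)$.

*Step 2: we may assume that $\Theta(k)=k$.* Let $k$ and $S$ be the simple modules, and put $a:=2^{n-1}$. The Cartan matrix is
$$\begin{pmatrix}4a&2a\\2a&a+1\end{pmatrix}\ \text{for (W3)},\qquad\begin{pmatrix}4&2\\2&a+1\end{pmatrix}\ \text{for (W4)}.$$
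So the stable Grothendieck group is generated by $k$, and hence also by $X:=\Theta(k)$. Thus $\dim X$ is odd, and $X\otimes X^*\cong k\oplus W$ for some $W$. Comparing the dimensions of $\widehat{\mathrm{Ext}}^i(X,X)$ and $\widehat{\mathrm{Ext}}^i(k,k)$ gives $\hat H^*(\bar H,W)=0$.

Centralisers of involutions in $\bar H$ are 2-nilpotent. By Benson's theorem [Ben95], the stable category of $B_0(k\bar H)$ is therefore the thick subcategory generated by $k$. This subcategory is closed under duals and tensor products, so it contains $W$. Hence $W$ is projective and $X$ is endotrivial.

Tensor $\bar M$ with $X^*$, letting $\bar H$ act diagonally. This changes the class of $V$ by an $\mathcal F$-stable endotrivial class of $\bar P$. Call the new source $V'$. Then $V'[R]=V[R]$ for $R>Z$, so Step 1 applies to $V'$ as well. By (S2), $\overline{M(V')}$ is a summand of $\bar M\otimes X^*$. After replacing $V$ by $V'$, we have $\Theta(k)=k$.

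*Step 3: $\Theta(S)=S$.* By [Erd90], the stable Auslander–Reiten quiver has exactly one tube of rank 3. Listing composition factors from the top, its mouth consists of

- $S$, $\Omega S$ and $\Omega^2S$, with heads $S$, $k$ and $S$, for (W3);
- the uniserial modules $(k,k,S)$, $(S,k,k)$ and $(S,\dots,S)$, for (W4).

The functor $\Theta$ permutes these three modules. It fixes the only one that has a non-zero stable map to $k$.

For (W3) this gives $\Theta(S)=S$ directly. For (W4), $\Theta$ fixes $(k,k,S)$. The radical $(k,S)$ is the fibre of the non-zero stable map to $k$, which is unique up to a scalar. So $\Theta$ fixes $(k,S)$. Repeating this stripping-off argument shows that it fixes $S$.

By [Lin96, Theorem 2.1], $\bar M$ induces a Morita equivalence. The complements in Theorem 4.3 therefore have zero $Z$-coinvariants, so they vanish. Thus $M(V)$ induces a Morita equivalence. ∎

## 6. Groups of Lie type in odd characteristic

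Let $\widetilde{\mathbf G}$ be a connected reductive group in odd characteristic, with connected centre and derived subgroup $\mathbf G$. Let $F$ be a Steinberg endomorphism. Let a cyclic 2-group $\langle y\rangle$ act on $\widetilde{\mathbf G}$ by algebraic automorphisms commuting with $F$. Put $\Gamma:=\widetilde{\mathbf G}^F\rtimes\langle y\rangle$, and define $\Gamma_0$ by $\Gamma_0/\mathbf G^F=O_{2'}(\widetilde{\mathbf G}^F/\mathbf G^F)$.

Let $s\in\widetilde{\mathbf G}^{*F}$ be semisimple of odd order. Let $e_s$ be the idempotent of $\mathcal E_2(\widetilde{\mathbf G}^F,s)$. It is supported on elements of odd order, so $e_s\in k\Gamma_0$. Assume that $y$ fixes $e_s$.

Let $\mathbf L$ be dual to the smallest Levi subgroup $\mathbf L^*$ containing $C_{\widetilde{\mathbf G}^*}(s)$. The pair $(\mathbf L,e_s^{\mathbf L})$ is determined by $e_s$ up to $\widetilde{\mathbf G}^F$-conjugacy, and its stabiliser in $\widetilde{\mathbf G}^F$ is $\mathbf L^F$. So its stabiliser $\Lambda$ in $\Gamma$ satisfies $\Gamma=\mathbf G^F\Lambda$ and $\Lambda\cap\widetilde{\mathbf G}^F=\mathbf L^F$.

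The next proof combines the local results of [BDR17] with the Brauer-construction criterion for endosplit resolutions; compare [Mil24].

**Proposition 6.1.** *Suppose that $\Lambda$ normalises a parabolic subgroup with Levi complement $\mathbf L$ and unipotent radical $\mathbf V$. Let $\Gamma_0\le\Gamma_1\le\Gamma$, and let $K\trianglelefteq\Gamma_1$ centralise $\widetilde{\mathbf G}$.*

(a) *Every block of $\Gamma_1/K$ in the image of $e_s$ is basic Morita equivalent to a block of $(\Lambda\cap\Gamma_1)/K$ in the image of $e_s^{\mathbf L}$.*

(b) *If $K=1$, the source belongs to a finite set depending only on the defect group and on $\dim\mathbf V$.*

*Proof.* The group $\Gamma\times\Lambda$ acts on the Deligne–Lusztig variety
$$\mathbf Y:=\{g\mathbf V\in(\widetilde{\mathbf G}\rtimes\langle y\rangle)/\mathbf V\mid g^{-1}F(g)\in\mathbf VF(\mathbf V)\}.$$
Let $\mathcal C:=G\Gamma_c(\mathbf Y,k)e_s^{\mathbf L}$ be Rickard's complex of 2-permutation modules. Its cohomology $M$ lies in one degree. It is induced from an extension of the Bonnafé–Rouquier bimodule [BR03, Théorème B′] to $(\widetilde{\mathbf G}^F\times\mathbf L^F)\Delta\Lambda$. By [Mar96], $M$ induces a Morita equivalence between $k\Gamma e_s$ and $k\Lambda e_s^{\mathbf L}$.

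We use the following results of [BDR17, §§3–4], where disconnected groups are allowed.

- A 2-subgroup with a fixed point on $\mathbf Y$ is conjugate to $\Delta R$ for some $R\le\Lambda$.
- The variety $\mathbf Y^{\Delta R}$ is the corresponding Deligne–Lusztig variety of the centraliser of $R$. Moreover $\mathcal C(\Delta R)\simeq G\Gamma_c(\mathbf Y^{\Delta R},k)\,\mathrm{Br}_R(e_s^{\mathbf L})$.
- The idempotent $\mathrm{Br}_R(e_s^{\mathbf L})$ is a sum of idempotents of rational series which are again *regular*. This means that their connected dual centralisers lie in the dual Levi subgroup.

For regular series the cohomology is concentrated in the degree given by the dimension of the variety [BR03, Théorème 11.7]. So, for every 2-subgroup $R\le\Gamma\times\Lambda$, the complex $\mathcal C(R)$ has cohomology at most in degree $\dim\mathbf Y^R$.

All Brauer constructions of $\mathcal C\otimes_k\mathcal C^*$ therefore have cohomology only in degree 0. A bounded complex of 2-permutation modules with this property is homotopy equivalent to a module in degree 0 [Bou98, §6]. Thus $M\otimes_kM^*$ is a 2-permutation module, with vertices conjugate into $\Delta\Lambda$. It follows that $M$ restricts to an endopermutation module on every 2-subgroup. Since $M$ is a summand of $M\otimes M^*\otimes M$, the vertices of its summands are also conjugate into $\Delta\Lambda$.

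(a) The map $g\mathbf V\mapsto g\mathbf G$ makes the equivalence $\Gamma/\Gamma_0$-graded. So it restricts to an equivalence between $k\Gamma_1e_s$ and $k\Lambda_1e_s^{\mathbf L}$, where $\Lambda_1:=\Lambda\cap\Gamma_1$. The bimodule $M_1$ of this equivalence is induced from the identity component $M_0$, a module for $(\Gamma_0\times1)\Delta\Lambda_1$.

The group $K$ is abelian and lies in $\Lambda_1$. The subgroup $\Delta K$ is normal in $(\Gamma_0\times1)\Delta\Lambda_1$ and acts trivially on $M_0$. Hence the left and right $K$-coinvariants of $M_1$ coincide. They induce a Morita equivalence between the two quotient algebras.

Let $R$ and $W$ be a vertex and a source of a summand of $M_0$. Then $R$ is twisted diagonal and contains $\Delta O_2(K)$. So $R\cap(K\times K)=\Delta O_2(K)$, and this group acts trivially on $W$. The coinvariants of $\mathrm{Ind}_R^{\Gamma_1\times\Lambda_1}W$ are thus induced from the endopermutation $k[R/\Delta O_2(K)]$-module $W$. This proves (a).

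(b) Consider two such complexes $\mathcal C$ and $\mathcal C'$, restricted to a common vertex $D$ of the block bimodules concerned. Suppose that they give the same function $R\mapsto\dim\mathbf Y^R$ on the subgroups of $D$. The argument above, applied to $\mathcal C\otimes\mathcal C'^*$, shows that the two sources have the same class in $\mathcal D(D)$. The function takes values between 0 and $\dim\mathbf V$, so there are finitely many possibilities. ∎

**Proposition 6.2.** *Let $G=LP$ and $b$ be as in Lemma 3.2, and put $B:=kGb$. Suppose that $L$ is a quasisimple quotient of $\mathbf G_1^{F_1}$, where $\mathbf G_1$ is simple and simply connected in odd characteristic. Then one of the following holds:*

1. *$B$ is basic Morita equivalent to a block of a group $G'\preceq G$ with $\mu(G')<\mu(G)$;*
2. *$B$ is principal;*
3. *$Z\le Z(G)$;*
4. *$G=L$, and $B$ is an exceptional block with $\ell(B)=3$.*

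*Proof.* Put $P_0:=P\cap L$, and write $P=P_0\langle y\rangle$. Ree groups are excluded, because their Sylow 2-subgroups are elementary abelian.

*Step 1: making $y$ algebraic.* We use restriction of scalars, a device of Digne used for this purpose by Ruhstorfer [Ruh22]; see also [EEKLS26].

Write $F_1=\gamma\phi^f$, where $\gamma$ is a graph automorphism and $\phi$ is the standard Frobenius map over the prime field. For $G_2$ in characteristic 3, let $\phi$ be the special isogeny instead. Put
$$\mathbf G:=\mathbf G_1^f,\qquad\tau(g_1,\dots,g_f):=(\gamma g_f,g_1,\dots,g_{f-1}),\qquad F:=\phi\tau.$$
Then $\mathbf G^F\cong\mathbf G_1^{F_1}$, and $\tau^{-1}$ induces $\phi$.

By [GLS98, Theorem 2.5.1], $\mathrm{Aut}(L/Z(L))$ is now a group $\mathcal A$ of algebraic automorphisms of $\mathbf G$ commuting with $F$. It is generated by $\mathbf G_{\rm ad}^F$, by $\tau$, and by the graph automorphisms commuting with $\gamma$.

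Let $\mathbf T_0$ be the standard maximal torus, and put $\widetilde{\mathbf G}:=(\mathbf G\times\mathbf T_0)/Z(\mathbf G)$. The actions of $F$ and $\mathcal A$ extend to $\widetilde{\mathbf G}$, with $\mathbf G_{\rm ad}^F$ acting trivially on the second factor. In particular $y$ acts, so $\Gamma$ and $\Gamma_0$ are defined.

The kernel $K$ of $\mathbf G^F\rtimes\langle y\rangle\to G$ maps trivially to $\mathcal A$, so it centralises $\widetilde{\mathbf G}$. Put $\widetilde G:=\Gamma_0\langle y\rangle/K$ and $\widetilde L:=\Gamma_0K/K$.

*Step 2: passing to $\widetilde G$.* If a nilpotent block of $\widetilde L$ covers $b$, then (1) holds by Lemma 4.2. Assume otherwise, and let $N$ be the stabiliser of $b$ in $\widetilde L$.

The blocks of $N$ covering $b$ are non-nilpotent. They are permuted transitively by $\mathrm{Irr}(N/L)$, so their number is odd and $P$ fixes one of them, say $c$. A defect group of $k[NP]c$ is conjugate into $LP$, where it is a defect group of $B$.

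The odd part of the group of outer diagonal automorphisms is cyclic, so Lemma 4.1(ii) applies. Together with (FR), it gives $B\sim k\widetilde G\tilde c$ for a $y$-stable block $\tilde c$ of $\widetilde L$ with defect group $P_0$. This block lies in the image of a $y$-stable idempotent $e_s$.

*Step 3: the case $\mathbf L\ne\widetilde{\mathbf G}$.* Write $\Lambda=\mathbf L^F\langle x\rangle$ for a 2-element $x$. Let $\Xi$ be the cocharacter lattice of $\mathbf L/[\mathbf L,\mathbf L]$. We claim that, for each root $\alpha$ outside $\mathbf L$, the image of $\alpha^\vee$ in $\Xi$ has non-zero $\langle x\rangle$-orbit sum.

Suppose first that $\mathbf L^*=C_{\widetilde{\mathbf G}^*}(s)$. Then $s$ defines an $x$-invariant character $\hat s$ of $\Xi$ of odd order, and $\hat s(\alpha^\vee)\ne1$. The value of $\hat s$ on the orbit sum is $\hat s(\alpha^\vee)^{2^j}$ for some $j$, which is not 1.

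Otherwise $s$ is a non-central isolated element of odd order in $\mathbf L^*$. Then $\mathbf L$ has a component of exceptional type, so $\mathbf G_1$ has type $E_7$ or $E_8$. Here $x$ permutes the simple factors of $\mathbf G$ in cycles of a common length $r$, and $x^r$ acts as an element of $\widetilde{\mathbf G}^F$. This element stabilises $(\mathbf L,e_s^{\mathbf L})$, so it lies in $\mathbf L^F$ and acts trivially on $\Xi$. The orbit sum is thus a sum of $r$ non-zero vectors coming from different simple factors. The claim follows.

Hence some $x$-invariant algebraic character $\chi$ of $\mathbf L$ satisfies $\langle\chi,\alpha^\vee\rangle\ne0$ for all roots $\alpha$ outside $\mathbf L$. The roots with $\langle\chi,\alpha^\vee\rangle\ge0$ define a parabolic subgroup normalised by $\Lambda$. Proposition 6.1(a) now gives (1).

We may therefore assume that $s$ is isolated. From now on we view $b$ as a block of $\mathbf G_1^{F_1}$, and we also write $s$ for its image in $\mathbf G_1^*$.

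*Step 4: the case $s=1$.* By [CE04, Theorem 21.14] and [Eng00], a non-principal unipotent 2-block of non-central defect occurs only for $E_7(q)$ and $E_8(q)$. It is attached to a Levi subgroup $\mathbf M$ of type $E_6$. Let $2^m\ge4$ be the larger of $(q-1)_2$ and $(q+1)_2$, and put $A:=Z(\mathbf M)^{F_1}_2$. The defect groups are described in [Eng00, §3.2].

For $E_8(q)$, the subgroup $A\cong C_{2^m}\times C_{2^m}$ is self-centralising of index 4 in a defect group. This contradicts Lemma 3.1(c).

For $E_7(q)$, the subgroup $A\cong C_{2^m}$ has index 2 in a defect group, and $C_{\mathbf G_1}(A)=\mathbf M$. The corresponding blocks of the simple and adjoint groups have dihedral defect groups. So $P_0=Q$, and $L$ is simply connected with centre $\langle z\rangle$.

Suppose that some $u\in Z$ induces an automorphism of $L$ of order 2. The image of $Q\langle u\rangle$ in $\mathrm{Aut}(L)$ is $Q/\langle z\rangle\times C_2$, which has 2-rank 3. So $u$ is not inner-diagonal. Hence $q=q_0^2$, and $u$ is induced by a Frobenius map over $\mathbb F_{q_0}$.

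This map centralises $A$, so it normalises $\mathbf M$. It acts on the one-dimensional torus $Z(\mathbf M)$ by the power $\pm q_0$. But $\pm q_0\not\equiv1\pmod{(q_0^2-1)_2}$, a contradiction. Thus $Z$ centralises $L$, and (3) holds.

*Step 5: the case $s\ne1$.* The possible types of $C^\circ(s)$ are:

- $A_2$ in $G_2$, and $A_2^2$ in $F_4$;
- $A_2^3$ in $E_6$, and $A_5A_2$ in $E_7$;
- $A_8$, $A_4^2$ and $E_6A_2$ in $E_8$.

The blocks are given in [KM13] and [HS92]. If all components have type $A$, the blocks in the series are conjugate under diagonal automorphisms. For $E_6A_2$ there are three blocks. Two of them, the *small* ones, meet the Lusztig series of $s$ in the Jordan correspondents of $E_6^\varepsilon[\theta^{\pm1}]\otimes\rho_i$. Here $\rho_1,\rho_2,\rho_3$ are the unipotent characters of the factor $A_2$.

Let $d^1$ multiply class functions by the characteristic function of the 2-regular elements. For a pair $(\mathbf T,\lambda)$ in the series of $s$, we have
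$$d^1R_{\mathbf T}(\lambda)=|\mathbf T^{F_1}|_2^{-1}\sum_\eta R_{\mathbf T}(\lambda\eta),$$
where $\eta$ runs over the characters of 2-power order. Only the term $\eta=1$ lies in the series of $s$. So $d^1$, followed by projection to this series, multiplies each $b\,R_{\mathbf T}(\lambda)$ by a non-zero scalar. Hence
$$\ell(b)\ge\dim\,\mathrm{span}\{b\,R_{\mathbf T}(\lambda)\}.\tag{†}$$

If all components have type $A$, the right side is the number of $C(s)^{F_1}$-classes of rational maximal tori of $C^\circ(s)$. For the remaining block of $E_6A_2$ that is not small, it is at least $75-6$.

Since $\ell(b)\le3$, only three cases are left: $A_2^\varepsilon(q)$ in $G_2(q)$, $A_2^\varepsilon(q^3).3$ in $E_6^\varepsilon(q)$, and the small blocks of $E_8(q)$. In each case $q\equiv\varepsilon\pmod3$. Put $q':=q^3$ for $E_6$, and $q':=q$ otherwise.

Here $\widetilde{\mathbf G}^F$ is the direct product of $\Gamma_0$ and a central 2-group, so Jordan decomposition applies to $\tilde c$. This block contains three characters $\chi_1,\chi_2,\chi_3$ of the Lusztig series. Their degrees are in the ratio $1:q'(q'+\varepsilon):q'^3$, and $|\Gamma_0|_2/\chi_1(1)_2=|\mathrm{SL}_3^\varepsilon(q')|_2$.

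Take the three classes of maximal tori of the factor $A_2$. For $E_8$, multiply them by a Coxeter torus of $E_6^\varepsilon(q)$. The latter has odd order, and its Deligne–Lusztig character contains $E_6^\varepsilon[\theta^{\pm1}]$ with multiplicity $\pm1$ [Lus76].

The three resulting functions $\tilde c\,R_{\mathbf T}(\lambda)$ are linearly independent. So $\ell(\tilde c)=3$, by the argument for (†) and Lemma 3.3. The Coxeter torus of $A_2$ has odd order and gives a virtual projective character $\pm\chi_1\pm\chi_2\pm\chi_3$. Its norm is odd, so some Cartan invariant is odd, and $P_0\ne Q$.

If $q\equiv-\varepsilon\pmod4$, then $\chi_2$ has defect 2, contrary to Lemma 3.3. Hence $2^m:=(q-\varepsilon)_2\ge4$. By [KM13, Theorem 1.2] and [HS92], $P_0$ has a self-centralising subgroup $C_{2^m}\times C_{2^m}$ of index 2. Lemma 3.1(c) gives $m=n$ and $P_0=P$. So (4) holds. ∎

## 7. Proofs of the main results

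**Proof of Theorem 1.1.** The uniqueness in (a) is [KLS23, Theorem 1.3]. For existence, take a counterexample with $(\mu(G),\,|G:O_{2'}(Z(G))|)$ lexicographically minimal. Then $B$ is neither nilpotent nor basic Morita equivalent to a principal block.

The reductions (FR), (KP) and Lemma 4.1(i) replace $G$ by groups $G'\preceq G$. By minimality, therefore:

- every block of a normal subgroup covered by $B$ is $G$-stable;
- if such a block is nilpotent, the normal subgroup lies in $O_2(G)Z(G)$;
- $G=O^{2'}(G)Z(G)$.

In particular $O:=O_{2'}(G)$ is central, and the blocks of the components of $G$ that lie under $B$ are non-nilpotent.

*Step 1: $G$ has exactly one component.* By Lemma 3.1(a), a group of odd order acting faithfully on a subgroup of $P$ embeds in $\mathrm{GL}_3(2)$.

Suppose there is no component. Then $C_G(O_2(G))=Z(O_2(G))\times O$. So the blocks of $G$ are determined by the characters of $O$, and $|G/O|_{2'}$ divides 21. Every character of $O$ then extends to $G$. Thus $B$ is a twist of the principal block by a linear character, a contradiction.

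Suppose there are two components $L_1,L_2$. Each contains an element $g_i$ of odd order that normalises, but does not centralise, some $R_i\le P\cap L_i$. Then $\langle g_1,g_2\rangle$ induces on $R_1R_2$ a direct product of two non-trivial groups of odd order. The group $\mathrm{GL}_3(2)$ has no such subgroup.

Let $L$ be the component, and let $b$ be its block under $B$.

*Step 2: we may assume that $G=LP$.* Apply Lemma 3.2 to $LP$. The subgroup $P_0:=P\cap L$ is large, and $O_2(G)\le Z_0:=C_P(L)\le Z$. As $O_2(G)$ is cyclic, $C_G(L)=O_2(G)\times O$. Hence $G/L$ is solvable.

By the stability of covered blocks and [Ard21, Lemma 2.4], the cyclic group $PL/L$ is a Sylow 2-subgroup of $G/L$. So $G=NP$, where $N/L=O_{2'}(G/L)$.

Since $G=O^{2'}(G)Z(G)$, the group $N/LO$ embeds in the derived subgroup of $\mathrm{Out}(L/Z(L))$. Subgroups of odd order of this derived subgroup are cyclic [GLS98, Theorem 2.5.12]. Lemma 4.1(ii) gives $B\sim k[LP]b$.

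We replace $G$ by $LP$, and from now on use only the minimality of $\mu(G)$. We may also assume that $b$ covers a faithful character of $O_{2'}(L)$. By Proposition 5.1, $Z_0\ne Z$. By Proposition 6.2, $L$ is not a quotient of a simply connected group of Lie type in odd characteristic.

*Step 3: $b$ does not have maximal defect.* Otherwise $P$ is a Sylow 2-subgroup of $G$. By the Alperin–Brauer–Gorenstein classification [KLS23, Theorem 1.1], there are two possibilities.

In the first, $Z$ is central modulo $O_{2'}(G)\le Z(L)$. Then $Z$ centralises the perfect group $L$. In the second, $L/Z(L)\cong\mathrm{PSL}_3^\varepsilon(q)$ with $q$ odd, and $L$ is a quotient of $\mathrm{SL}_3^\varepsilon(q)$. Both have been excluded.

*Step 4: the remaining quasisimple groups.* Put $\bar L:=L/O_2(L)$. The block of $\bar L$ dominated by $b$ has positive, non-maximal defect. So $\bar L$ is not a quotient of a simply connected group of Lie type in characteristic 2 [Hum71].

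Suppose that $\bar L\cong\mathfrak A_m$ with $m\ge7$. Then $G/Z_0$ is $\mathfrak A_m$ or $\mathfrak S_m$. So $P/Z_0$ is a Sylow 2-subgroup of an alternating or symmetric group, and is generated by involutions. But $Z_0<Z$ implies that $P/Z_0$ has a quotient $C_4$, a contradiction.

It remains to treat the cases where $L/Z(L)$ is sporadic or the Tits group, or $\bar L$ is a triple cover of $\mathfrak A_6$, $\mathfrak A_7$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$ or $G_2(3)$. We use the following facts from [Lan78] and [Atlas].

- $\mathrm{Out}(L)$ has exponent at most 2.
- Blocks of $\bar L$ of non-maximal defect have defect at most 3, with three exceptions. For $HN$ and the Monster the defect group may be $SD_{16}$, and for $Ly$ it may be a group of 2-rank 4.
- Among blocks of non-maximal defect, the defect group $C_2^3$ occurs only for $Co_3$.

The four sporadic groups named here have trivial Schur multiplier. The three exceptional defect groups are not isomorphic to large subgroups of $P$. Hence $|P_0Z_0/Z_0|\le8$, and $|P/Z_0|\le16$.

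As $Z_0<Z$, this forces $n=2$ and $Z_0=\langle z\rangle$. By Lemma 3.2, $z\in Z(L)$ and $P_0/Z_0=QZ/Z_0\cong C_2^3$. So $L$ is a double cover of $Co_3$, which does not exist. ∎

**Proof of Corollary 1.2.** The blocks in Theorem 1.1(b) have three simple modules. Their simple groups involve $C_2^4$, so by Lemma 3.1(a) they are not involved in a group with Sylow 2-subgroup $P$. Now apply Theorem 1.1 and [KLS23, Theorems 1.2 and 1.3]. ∎

**Proof of Theorem 1.3.** By Corollary 1.2 we may assume that the fusion system $\mathcal F$ has type QD. The block $e_z$ of $C_G(z)$ has type Q. So $kC_G(z)e_z\sim B_0(kC_H(z))$ for some $H=\mathrm{SL}_3^\varepsilon(q)$ with $(q-\varepsilon)_2=2^n$.

Identify $\mathcal F$ with the fusion system of $H$. By the last assertion of Proposition 5.1, applied to $B_0(kC_H(z))$, we may assume that the bimodule has vertex $\Delta P$. Replace it by its slash at $\Delta\langle z\rangle$. Its source then has a $C_{\mathcal F}(z)$-stable class $v\in\mathcal D(P/\langle z\rangle)$. We construct an $\mathcal F$-stable class $v'$ with $v'[\langle z\rangle]=v$.

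Put $E:=\Omega_1(U)$ and $v_U:=\mathrm{Res}_Uv$. Let $\rho\in\mathrm{Aut}_{\mathcal F}(U)$ have order 3. By (S3), $v_U[E]$ is, up to sign, the source class of the unique simple module of the nilpotent block $kC_G(E)e_E$. It is therefore $\rho$-stable. Using tensor induction [BT00], put
$$w:={}^\rho v_U-v_U[E],\qquad v':=v+\mathrm{Ten}_U^Pw.$$
The class $w$ is inflated from $U/\langle\rho(z)\rangle$, so $w[\langle z\rangle]=w[E]=0$. Hence $v'[\langle z\rangle]=v$. By the Mackey formula,
$$\mathrm{Res}_Uv'=v_U+{}^\rho v_U+{}^{\rho^{-1}}v_U-2v_U[E],$$
which is $\rho$-stable.

Next, $(U\cap Y)/\langle\rho(z)\rangle$ is cyclic. So $\mathrm{Res}_Y\mathrm{Ten}_U^Pw=\mathrm{Ten}_{U\cap Y}^Y\mathrm{Res}_{U\cap Y}w$ is a torsion class, killed by slashing at $\langle z\rangle$. The group $Y$ has a unique faithful irreducible rational representation, of cyclic type $Z$. By Bouc's description of the torsion subgroup of the Dade group [Bou06, §8], these torsion classes therefore form a group of order 2. They are thus fixed by $\mathrm{Aut}(Y)$.

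So $\mathrm{Res}_Yv'$ is $\mathrm{Aut}_{\mathcal F}(Y)$-stable. By Alperin's fusion theorem, $v'$ is $\mathcal F$-stable.

All involutions are $\mathcal F$-conjugate, so every non-trivial subgroup has a fully normalised conjugate $R$ containing $z$. Slashing our Morita bimodule at $\Delta R$ gives $(*)$ for $v'$. Theorem 4.3 with $A=1$ yields a stable equivalence with $B_0(kH)\cong B_0(k\,\mathrm{PSL}_3^\varepsilon(q))$. ∎

**Proof of Theorem 1.4.** The principal blocks form six splendid classes. It therefore suffices to link $B$ to a principal block by a basic equivalence whose source lies in a finite set depending only on $n$.

Apply (FR) repeatedly, and then (KP), to $O_{2'}(G)$. This makes $O_{2'}(G)$ central. The source introduced is that of a simple module of a 2-nilpotent group. By a theorem of Dade and Puig (see [Thé07]), its class lies in the finite torsion subgroup of $\mathcal D(P)$.

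Using (FR) and Lemma 4.1(i), which are splendid, we may also assume that $G=O^{2'}(G)$. By [KLS23, Theorem 1.1], $G/O_{2'}(G)$ then belongs to one of (W1)–(W6), and $O_{2'}(G)$ is a quotient of its Schur multiplier.

For (W1)–(W4) this multiplier is a 2-group. (For $q=9$, the diagonal automorphism inverts the centre of $3.\mathfrak A_6$.) The groups (W1) and (W2) have only one block. The groups (W3) and (W4) are direct factors of odd index in $\mathrm{GL}_2^\varepsilon(q)$.

In the other two cases, $B$ is a block of $\mathrm{SL}_3^\varepsilon(q)$. By Lemma 4.1(i) and (FR), it is splendidly equivalent to a block of the subgroup $\Gamma_0$ of $\mathrm{GL}_3^\varepsilon(q)$.

Apply Proposition 6.1 with $\widetilde{\mathbf G}=\mathrm{GL}_2$ or $\mathrm{GL}_3$, and with $y=1$ and $K=1$. Here $\mathbf L^*=C(s)$. So the resulting block is a twist of a principal block by a linear character [CE04, Theorem 21.14]. Since $\dim\mathbf V\le3$, only finitely many sources occur. ∎
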